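\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\def\om{\omega}
\def\Om{\Omega}
\def\w{\wedge}
\def\CC{\mathcal{C}}
\def\CM{\mathcal{M}}
\def\CO{\mathcal{O}}
\def\CY{\mathcal{Y}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{\bf Vanishing of Twisted Primitive Cohomology\\ and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

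\begin{abstract}
Tseng and Zhou proved that the twisted primitive cohomology of a symplectically flat bundle vanishes if the endomorphism $\Phi$ in its curvature $F=\Phi\,\om$ is invertible. We give a necessary and sufficient condition for vanishing, for arbitrary $\Phi$, in terms of an explicit two-form. We then ask whether vanishing forces $\Phi$ to be invertible when the Euler characteristic is non-zero. It does, unless the sizes of the nilpotent Jordan blocks of $\Phi$ are exactly $1,\ldots,N$ with $N\geq2$, and for every such $N$ we construct a non-compact counterexample. On closed manifolds we prove this converse for all $\Phi$ in dimension at most four, and in dimension $2n$ whenever $\ker\Phi$ has rank at most $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

For a flat bundle $L$ over a manifold $M$ with the homotopy type of a finite complex, the twisted de Rham cohomology satisfies
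\begin{align}\label{euler}
\sum_j(-1)^j\dim H^j(M,L)=\chi(M)\,\rk L\,.
\end{align}
So if $\chi(M)\neq0$, a non-zero flat bundle always has some cohomology.

Now let $(M^{2n},\om)$ be a connected symplectic manifold. A real or complex vector bundle $E$ with covariant derivative $d_A$ is \emph{symplectically flat} if
\begin{align*}
F=\Phi\,\om\,,\qquad d_A\Phi=0\,,\qquad \Phi\in\Om^0(M,\End E)\,.
\end{align*}
Such a bundle twists the elliptic complex of primitive forms of \cite{TY}, as was shown by Eastwood and Slov\'ak \cite{ES1,ES2} and by Tseng and Zhou \cite{TZ}. We write $PH^j(M,E)$, $0\leq j\leq 2n+1$, for the resulting cohomology. In the notation of \cite{TZ}, this is $PH^j_+$ for $j\leq n$ and $PH_-^{2n+1-j}$ for $j>n$. The vanishing theorem of Tseng and Zhou \cite[Theorem 4.2]{TZ} reads
\begin{align}\label{TZvan}
\Phi \text{ is invertible}\quad\Longrightarrow\quad PH^*(M,E)=0\,.
\end{align}
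Zhuang \cite{Zh} recently deduced from it a Serre type vanishing theorem for high tensor powers of a line bundle.

Two questions arise. How far can the hypothesis of \eqref{TZvan} be weakened? And is \eqref{TZvan} an equivalence when $\chi(M)\neq0$? The second cannot be answered as in \eqref{euler}, because the primitive complex always has Euler characteristic zero.

We start with a formula valid for every $\Phi$. The bundles $K=\ker\Phi$ and $Q=\coker\Phi$ are flat. Choose splittings $E=K\oplus K'=\im\Phi\oplus Q'$. Let $p:E\to K$ be the projection and $s:Q\to Q'\subset E$ the section. Let $\Psi\in\Om^0(M,\End E)$ be the inverse of $\Phi:K'\to\im\Phi$, extended by zero on $Q'$. We set
\begin{align}\label{Theta}
\Theta=\om\,ps+(d_Ap)\w\Psi\,(d_As)\ \in\ \Om^2(M,\Hom(Q,K))\,.
\end{align}

\begin{thm}\label{thmA}
The form $\Theta$ is closed, its class does not depend on the splittings, and
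\begin{align*}
PH^j(M,E)\ \cong\ &\coker\big[\Theta:H^{j-2}(M,Q)\to H^j(M,K)\big]\\
&\oplus\ \ker\big[\Theta:H^{j-1}(M,Q)\to H^{j+1}(M,K)\big]\,.
\end{align*}
In particular, $PH^*(M,E)=0$ if and only if $\Theta:H^j(M,Q)\to H^{j+2}(M,K)$ is bijective for all $j\in\Z$.
\end{thm}

The local cohomology was identified with $K$ and $Q$ in \cite{ES1,ES2} and in \cite[Theorem 4.4]{TZ}. A long exact sequence relating $PH^*(M,E)$ to $H^*(M,K)$ and $H^*(M,Q)$ follows from this identification and should be credited to Eastwood and Slov\'ak. What Theorem \ref{thmA} adds is the formula for the connecting map.

The answers to our two questions depend on the Jordan form of $\Phi$, which is constant over $M$. Let $r_m$ be the number of Jordan blocks of size $m$ with eigenvalue zero, and put
\begin{align*}
S=\{m: r_m>0\}\,.
\end{align*}
Thus \eqref{TZvan} concerns the case $S=\emptyset$.

\begin{thm}\label{thmB}
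\begin{enumerate}[(i)]
\item If $S$ has at most one element, then $PH^*(M,E)=0$ if and only if $H^*(M,K)=0$. For every other finite set $S$ of positive integers, there is an example with $H^*(M,K)=0$ and $PH^*(M,E)\neq0$.
\item If $M$ is closed and $\rk K\leq n$, then $S\subset\{1\}$ and $PH^*(M,E)\cong PH^*(M,K)$. For every $n$, both conclusions fail for a bundle over $T^{2n}$ with $\rk K=n+1$.
\end{enumerate}
\end{thm}

Our main result is the following converse to \eqref{TZvan}, together with the theorem after it, which shows that condition (a) is sharp.

\begin{thm}\label{thmC}
Let $M$ have the homotopy type of a finite complex, with $\chi(M)\neq0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $S$ is not of the form $\{1,\ldots,N\}$ with $N\geq2$;
\item $\om$ is exact, or $\om$ does not vanish on $\pi_2(M)$;
\item $M$ is closed and $\rk K\leq n$;
\item $M$ is closed and $\dim M\leq4$.
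\end{enumerate}
Then $PH^*(M,E)=0$ if and only if $\Phi$ is invertible.
\end{thm}

\begin{thm}\label{thmD}
For every $N\geq2$ and every integer $\chi$, there is a connected symplectic manifold $M$ with the homotopy type of a finite complex and with $\chi(M)=\chi$, which carries a symplectically flat bundle $E$ such that $\Phi$ is nilpotent, $S=\{1,\ldots,N\}$, and $PH^*(M,E)=0$.
\end{thm}

Table \ref{Table1} collects the answers in terms of $S$. The manifolds in Theorem \ref{thmD} are twisted cotangent bundles, hence non-compact. We have not been able to decide whether the converse can fail on a closed manifold. By Theorem \ref{thmC}, a closed counterexample would be symplectically aspherical, with $n\geq3$ and $\rk K>n$.

\begin{table}[t]
\centering
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$S\neq\emptyset$ & $H^*(M,K)=0\Rightarrow PH^*=0$ & $PH^*=0\Rightarrow\chi(M)=0$\\
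\hline
one element & true & true\\
\hline
$\{1,\ldots,N\}$, $N\geq2$ & false & false\\
\hline
any other set & false & true
\end{tabular}}
\caption{Vanishing when $\Phi$ is not invertible.}\label{Table1}
\end{table}

We prove Theorem \ref{thmA} in Section 2. In Section 3, we show that the Jordan blocks of $\Phi$ are constrained by the powers of $[\om]$, and we deduce Theorems \ref{thmB} and \ref{thmC}. Section 4 contains the construction for Theorem \ref{thmD}.

\section{Calculation of twisted cohomology}

\subsection{Preliminaries: the twisted cone complex}

Let $\theta$ be a formal variable of degree one with $d\theta=\om$. The twisted cone complex is $\CC^*(M,E)=\Om^*(M,E)\oplus\theta\,\Om^{*-1}(M,E)$, with differential $D=d_A-\theta\,\Phi$. Explicitly,
\begin{align}\label{cone}
D(\mu+\theta\nu)=d_A\mu+\om\w\nu-\theta\,(\Phi\mu+d_A\nu)\,.
\end{align}
By \cite[Theorem 4.11]{TZ}, which extends a result of Tanaka and Tseng \cite{TT}, its cohomology in degree $j$ is isomorphic to $PH^j(M,E)$. We work with this complex throughout.

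Since $\Phi$ is parallel, the kernels and images of its powers are parallel subbundles. In particular, $E$ is the parallel direct sum of the generalized kernel $E_0$ of $\Phi$ and a subbundle on which $\Phi$ is invertible. By \eqref{TZvan}, we have $PH^*(M,E)\cong PH^*(M,E_0)$.

\begin{lem}\label{exact}
Suppose $\om=d\lambda$. Then $\nabla^0=d_A-\lambda\Phi$ is flat, and $PH^*(M,E)=0$ if and only if the flat bundle $(E_0,\nabla^0)$ has no cohomology.
\end{lem}
\begin{proof}
The curvature of $\nabla^0$ is $F-\Phi\,d\lambda=0$. The element $\theta'=\theta-\lambda$ is closed and $D=\nabla^0-\theta'\Phi$. So $\CC^*(M,E_0)$ is exact if and only if $\Phi$ acts bijectively on the cohomology of $(E_0,\nabla^0)$. This action is nilpotent, so it is bijective only when that cohomology is zero.
\end{proof}

\subsection{Reduction to the kernel and cokernel of $\Phi$}

\begin{proof}[Proof of Theorem \ref{thmA}]
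We have $\Psi s=0$ and $p\Psi=0$. Also, $1-\Phi\Psi$ is the projection $E\to Q$ followed by $s$. For $\nu\in\Om^*(M,Q)$, define
\begin{align*}
J\nu=\theta\,s\nu-\Psi\,d_A(s\nu)\,.
\end{align*}
The coefficient of $\theta$ in $DJ\nu$ is $-(1-\Phi\Psi)\,d_A(s\nu)=-s\,d_A\nu$. Therefore
\begin{align*}
T\nu:=DJ\nu+J\,d_A\nu=\om\w s\nu-d_A\Psi\,d_A(s\nu)-\Psi\,d_A(s\,d_A\nu)
\end{align*}
has no $\theta$ component, where the operators on the right are composed. As $D^2=0$ and $Q$ is flat, $DT\nu=T\,d_A\nu$. Comparing components gives $\Phi T\nu=0$ and $d_AT\nu=T\,d_A\nu$. In particular, $T\nu=pT\nu$.

Put $\mu=\Psi\,d_A(s\nu)=\Psi(d_As)\w\nu$. From $p\mu=0$ we get $p\,d_A\mu=-(d_Ap)\w\mu$, and so
\begin{align*}
T\nu=\om\w ps\nu-p\,d_A\mu=\Theta\w\nu\,.
\end{align*}
Since $T$ commutes with $d_A$, the form $\Theta$ is closed.

Next, we have a direct sum decomposition
\begin{align*}
\CC^*(M,E)=\big[\Om^*(M,K)\oplus J\,\Om^*(M,Q)\big]\oplus\big[\Om^*(M,K')\oplus D\,\Om^*(M,K')\big]\,.
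\end{align*}
Indeed, the $\theta$ components of $J\,\Om^*(M,Q)$ and $D\,\Om^*(M,K')$ run bijectively over the forms with values in $Q'$ and in $\im\Phi$. The second bracket is an exact subcomplex. The first bracket is a subcomplex with
\begin{align*}
D(\kappa+J\nu)=d_A\kappa+\Theta\w\nu-J\,d_A\nu\,.
\end{align*}
It is thus the mapping cone of $\Theta$, and the formula for $PH^j(M,E)$ follows.

Finally, any two choices of splittings are joined by a path. The calculation above only used that $\om$ is closed, so it gives a closed form on $M\times[0,1]$ restricting to the two forms $\Theta$. Hence they are cohomologous.
\end{proof}

\section{Jordan blocks and vanishing theorems}

When $S\neq\emptyset$, we write $N=\max S$.

\subsection{Jordan blocks and the powers of $\om$}

A block of size $N$ forces the presence of blocks of all smaller sizes, unless $\om$ is exact. The proof is a Chern--Weil argument.

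\begin{thm}\label{jordan}
Suppose $N\geq2$. Then $\om$ vanishes on $\pi_2(M)$, and
\begin{align*}
[\om]^{\,r_m+1}=0\ \text{ in } H^*(M,\R)\qquad\text{for all }\ 1\leq m<N\,.
\end{align*}
In particular, $\om$ is exact if $S\neq\{1,\ldots,N\}$. If $M$ is closed, then $r_m\geq n$ for all $m<N$, and so $\rk K\geq n(N-1)+1$.
\end{thm}
\begin{proof}
Fix $m<N$ and consider the symplectically flat bundle $E'=\Phi^{m-1}E_0/\Phi^{m+1}E_0$. The induced endomorphism $\Phi'$ has square zero. Each block of $\Phi$ of size greater than $m$ gives a block of $\Phi'$ of size two, and each block of size $m$ gives one of size one. So the flat bundles $L=\im\Phi'$ and $B=\ker\Phi'/\im\Phi'$ have ranks $\rho=\sum_{l>m}r_l>0$ and $r_m$.

Split $E'=L\oplus B\oplus L$ so that the first two summands span $\ker\Phi'$ and $\Phi'$ maps the third identically onto the first. Then
\begin{align*}
d_A=\begin{pmatrix}\nabla&a&c\\0&\nabla&b\\0&0&\nabla\end{pmatrix},
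\end{align*}
where $\nabla$ denotes the flat connections. The equation $F=\Phi'\om$ becomes
\begin{align}\label{abc}
\nabla a=0\,,\qquad \nabla b=0\,,\qquad a\w b+\nabla c=\om\cdot 1_L\,.
\end{align}
After pulling back to a two-sphere, $a$ is exact, and hence so is $\om$. This proves the first claim.

Since $a$ and $b$ have odd degree, $\tr(b\w a)^k=-\tr(a\w b)^k$. By \eqref{abc}, this closed form represents $-\rho\,[\om]^k$. The entries of $b\w a$ have even degree and commute. So, for a formal variable $\tau$,
\begin{align*}
\det(1_B+\tau\,b\w a)=\exp\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\tau^k\tr(b\w a)^k\,.
\end{align*}
The right side represents $(1+\tau[\om])^{-\rho}$, while the left side is a polynomial in $\tau$ of degree at most $r_m$. Thus $\binom{-\rho}{r_m+1}[\om]^{r_m+1}=0$, and the binomial coefficient is not zero. The last statements follow, since $[\om]^n\neq0$ on a closed manifold.
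\end{proof}

The first claim can also be read off from the holonomy description of symplectically flat bundles in \cite{TZ2}.

\subsection{The vanishing theorem and its converse}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) The case $S=\emptyset$ is \eqref{TZvan}. If $S=\{N\}$, then $\Phi^{N-1}$ induces an isomorphism of flat bundles $Q\cong E_0/\Phi E_0\to K$. So $H^*(M,K)=0$ implies $PH^*(M,E)=0$ by Theorem \ref{thmA}. Conversely, let $j$ be the lowest degree with $H^j(M,K)\neq0$. Then $H^{j-2}(M,Q)=0$, and $H^j(M,K)$ injects into $PH^j(M,E)$. The remaining sets $S$ are treated in Example \ref{klein}.

(ii) Theorem \ref{jordan} excludes $N\geq2$. So $S\subset\{1\}$ and $E_0=K$. The bundle over $T^{2n}$ is given in Example \ref{heis}.
\end{proof}

For part (d) of Theorem \ref{thmC}, we need one more observation.

\begin{lem}\label{three}
Let $M$ be closed, $K\neq0$ and $PH^*(M,E)=0$. Suppose that, for some $j$, every flat subquotient of $K$ and of $Q$ has cohomology only in degrees $j-1$, $j$, $j+1$. Then $\chi(M)=0$.
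\end{lem}
\begin{proof}
Theorem \ref{thmA} gives $H^{j-1}(M,K)=H^j(M,K)=0$ and $H^{j+1}(M,Q)=0$. Applying \eqref{euler} to $K$, we get $(-1)^j\chi(M)\leq0$.

The non-zero flat bundle $L=\Phi^{N-1}E_0$ is both a subbundle of $K$ and a quotient of $Q$. By the hypothesis on degrees, $H^{j-1}(M,L)\to H^{j-1}(M,K)$ is injective and $H^{j+1}(M,Q)\to H^{j+1}(M,L)$ is surjective. So $L$ has cohomology only in degree $j$, and $(-1)^j\chi(M)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
In view of \eqref{TZvan}, we assume $PH^*(M,E)=0$ and $K\neq0$, and we derive a contradiction.

If $N=1$, then $H^*(M,K)=0$ by Theorem \ref{thmB}(i), which contradicts \eqref{euler}. If $\om$ is exact, then Lemma \ref{exact} contradicts \eqref{euler}. By Theorem \ref{jordan}, each of (a), (b) and (c) implies that $N=1$ or that $\om$ is exact. It remains to consider (d).

\textbf{Case 1:} $\dim M=2$. Apply Lemma \ref{three} with $j=1$.

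\textbf{Case 2:} $\dim M=4$ and $b_1(M)=0$. Here $\chi(M)=2+b_2(M)\geq3$. On the other hand, Theorem \ref{thmA} gives $H^4(M,Q)=0$ and $H^2(M,Q)\cong H^4(M,K)$. Hence
\begin{align*}
\chi(M)\,\rk Q\leq\dim H^0(M,Q)+\dim H^4(M,K)\leq2\,\rk Q\,,
\end{align*}
a contradiction.

\textbf{Case 3:} $\dim M=4$ and $b_1(M)>0$. We twist by a generic flat line bundle, as in Novikov theory (see \cite{Farber}). Let $\alpha$ be a closed real one-form that is not exact. Let $L_t$ be the trivial line bundle with connection $d+t\alpha$, for $t\in\R$. Then $E\otimes L_t$ is symplectically flat with the same $\Phi$, and its cone differential is $D_t=D+t\alpha$.

Choose metrics. The operator $D_t+D_t^*$ is elliptic, since its symbol is that of two de Rham operators. It is invertible for $t=0$, and therefore for all small $t$. So $PH^*(M,E\otimes L_t)=0$ for small $t$.

The $L_t$ are pairwise non-isomorphic. We may thus choose a small $t$ for which no composition factor of $K\otimes L_t$ or $Q\otimes L_t$ is trivial. All subquotients of these bundles then have $H^0=0$, and also $H^4=0$ by Poincar\'e duality. Lemma \ref{three} with $j=2$ gives $\chi(M)=0$.
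\end{proof}

\subsection{Examples}

\begin{ex}\label{klein}
Let $S$ contain two sizes $m<m'$. Put $J_l=\R[z]/(z^l)$ and
\begin{align*}
V=J_m\oplus J_{m'}\oplus\bigoplus_{l\in S}J_l\,.
\end{align*}
Let $f\in\End V$ be a $z$-linear injection of the first summand into the second, extended by zero. The fundamental group $\langle g,\tau\mid\tau g\tau^{-1}=g^{-1}\rangle$ of the Klein bottle $Y$ acts on $V$ by letting $g=1+f$, and letting $\tau$ be $1$, $-1$, $2$ on the three displayed summands. This defines a flat bundle $(E,\nabla^0)$ over $M=T^*Y$. With $\lambda$ the canonical one-form, $d_A=\nabla^0+\lambda z$ is symplectically flat for $\om=d\lambda$, and $\Phi=z$.

For an invariant subspace $V'\subset V$, the cohomology groups of $\langle g\rangle$ are the kernel and cokernel of $f|_{V'}$. On these, $\tau$ acts by $\tau$ and by $-\tau$ respectively. By the Wang sequence, $H^*(Y,V')=0$ exactly when $f$ maps the $(+1)$-eigenspace of $\tau$ in $V'$ bijectively to the $(-1)$-eigenspace. This holds for $V'=\ker z$ and fails for $V'=V$. Thus $H^*(M,K)=0$, while $PH^*(M,E)\neq0$ by Lemma \ref{exact}.
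\end{ex}

\begin{ex}\label{heis}
Consider the vector space with basis $v_0,e_1,\ldots,e_n,v_\infty$ and the operators
\begin{align}\label{xyc}
x_j:e_j\mapsto v_0\,,\qquad y_j:v_\infty\mapsto e_j\,,\qquad c:v_\infty\mapsto v_0\,,
\end{align}
which annihilate the other basis vectors. The only non-trivial commutators are $[x_j,y_j]=c$. Let $\xi_j,\eta_j$ be the standard closed coframe of $M=T^{2n}$, with $\om=\sum\xi_j\w\eta_j$. The connection $A=\sum(\xi_jx_j+\eta_jy_j)$ on the trivial bundle is symplectically flat with $\Phi=c$. Here $r_1=n$ and $r_2=1$, so the exponent in Theorem \ref{jordan} cannot be lowered.

We have $H^0(M,Q)=\langle e_1,\ldots,e_n\rangle$, and \eqref{Theta} gives
\begin{align*}
\Theta\,e_j=\om\,e_j-\sum_l\eta_l\w\xi_j\,e_l\,.
\end{align*}
The coefficient of $\xi_j\w\eta_j\,e_j$ in $\Theta(\sum\lambda_le_l)$ is $2\lambda_j$. Projecting to the trivial bundle $K/\langle v_0\rangle$ shows that $\Theta$ is injective on $H^0(M,Q)$. Hence $PH^1(M,E)\cong H^1(M,K)$.

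For the flat bundle $K$ itself, Theorem \ref{thmA} applies with $\Theta=\om$. The parallel section $v_0$ satisfies $\om\,v_0=d_A(\sum\eta_je_j)$. Therefore $\dim PH^1(M,K)>\dim PH^1(M,E)$.
\end{ex}

\begin{ex}
The vanishing of $H^*(M,K)$ is not sufficient even on a closed K\"ahler surface. Let $\rho=e^{2\pi i/3}$. Let $M$ be the quotient of $\C/\Z[\rho]\times\R^2/\Z^2$ by $(w,t_1,t_2)\mapsto(\rho w,t_1+\frac13,t_2)$, with $\om=i\,dw\w d\bar w+dt_1\w dt_2$. On the torus, take the trivial bundle with fiber $\C[x,y]/(x^3,y^2)\oplus\C v$. Set $d_A=d+x\,dw+y\,dt_1$ on the first summand, and
\begin{align*}
d_Av=i\,d\bar w\,xy+dt_2\,x^2\,.
\end{align*}
This is symplectically flat, with $K$ the first summand and $\Phi v=x^2y$. It descends to $M$ if the generator of $\Z/3$ acts on forms by pullback, on $x^jy^l$ by $\rho^{1-j}$, and on $v$ by $\rho^{-1}$.

As $K$ is unipotent over the torus, $H^*(M,K)$ is computed by the invariant constant forms. These make up a tensor product of two complexes. One factor has basis $x$, $dw\,x^2$, $d\bar w$, $dw\w d\bar w\,x$, and it is exact. So $H^*(M,K)=0$. But $xy$ is a parallel section of $Q$, so $PH^1(M,E)\cong H^0(M,Q)\neq0$.
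\end{ex}

\section{Failure of the converse}

We now prove Theorem \ref{thmD}. We first build a finite-dimensional exact model of the cone complex whose underlying graded space has Euler characteristic $-1$. We then turn it into a complex of free modules over a group ring, and realize that complex by attaching cells. The notation of this section is independent of the proofs above.

\subsection{Preliminaries: the holonomy representation}

Let $V_1=\C v_0\oplus U\oplus\C v_\infty$, with $U=\langle e_1,e_2,e_3\rangle$, carry the operators \eqref{xyc} for $n=3$. Let $\mu_4=\{\pm1,\pm i\}$. Let $\Gamma=\mu_4^3\rtimes S_3$ act on $U$ by monomial matrices and fix $v_0$ and $v_\infty$. Put
\begin{align*}
V=V_1\oplus\mathrm{Sym}^{N-1}V_1\,,\qquad z=2ic\,,\qquad h=e^z\,,
\end{align*}
where $x_j,y_j,c$ act on the symmetric power as derivations. Write $J_m=\C[z]/(z^m)$. Then $V_1\cong J_2\oplus J_1^{\,3}$, and the sizes of the Jordan blocks of $z$ on $V$ are exactly $1,\ldots,N$.

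Let $G$ be the centralizer of $z$ in $GL(V)$, regarded as a discrete group. It contains $\Gamma$, and $h$ is a central element of infinite order. We set
\begin{align*}
\pi=G/\langle h\rangle\,,\qquad R=\Q[G]\,,\qquad \bar R=\Q[\pi]=R/(h-1)\,.
\end{align*}

\subsection{An exact model of the cone complex}

Let $\Bbbk=\Q(i)$, and let $\Lambda$ be the exterior algebra over $\Bbbk$ on generators $\xi_j,\eta_j$, $1\leq j\leq3$, of degree one. Under $\Gamma$, the $\xi_j$ transform like the $e_j$, and the $\eta_j$ like the dual basis. Put $\sigma=\sum\xi_j\eta_j$.

Let $(H,d)$ be a $\Gamma$-equivariant differential graded $\Lambda$-module. On $T=(H\otimes_\Bbbk V_1)^\Gamma$, the operator $\delta=d+\sum(\xi_jx_j+\eta_jy_j)$ satisfies $\delta^2=\sigma c$. As in \eqref{cone}, we obtain a differential on $T\oplus\theta T$:
\begin{align}\label{model}
D(\mu+\theta\nu)=\delta\mu+\sigma\nu-\theta\,(c\mu+\delta\nu)\,.
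\end{align}

\begin{prop}\label{H}
There is a finite-dimensional $H$ for which \eqref{model} is exact and $\sum(-1)^j\dim_\C T^j=-1$.
\end{prop}
\begin{proof}
Since $V_1$ is defined over $\Bbbk$, we may work with its $\Bbbk$-form.

\textbf{Step 1: the data on which \eqref{model} depends.} Put $H_\circ=H^\Gamma$ and $H_U=(H\otimes U)^\Gamma$. Define $a:H_U\to H_\circ$ and $b:H_\circ\to H_U$ by
\begin{align*}
a\Big(\sum m_j\otimes e_j\Big)=\sum\xi_jm_j\,,\qquad b(m)=\sum\eta_jm\otimes e_j\,.
\end{align*}
They anticommute with $d$, commute with $\sigma$, and satisfy $ab=\sigma$. We call any two complexes $H_\circ,H_U$ with such maps $a,b,\sigma$, of degrees $1,1,2$ and with $\sigma$ a chain map, a \emph{system}.

The complex \eqref{model} is defined for every system. Namely, $T=H_\circ v_0\oplus H_U\oplus H_\circ v_\infty$ and $\delta=d+a+b$, where $b$ starts from $H_\circ v_\infty$ and $a$ lands in $H_\circ v_0$. Apart from $\pm d$, the differential $D$ maps each of the summands
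\begin{align*}
\theta H_\circ v_\infty\,,\quad \theta H_U\,,\quad H_\circ v_\infty\,,\quad \theta H_\circ v_0\,,\quad H_U\,,\quad H_\circ v_0
\end{align*}
into the later ones. So a morphism of systems that is a quasi-isomorphism on $H_\circ$ and $H_U$ induces a quasi-isomorphism of the complexes \eqref{model}.

\textbf{Step 2: an exact system.} Let $\CO=\Bbbk[s,t]/(st)$, with $s$ and $t$ of degree two. Let $\CY$ be the free $\CO$-module on $g_0,\ldots,g_3$, where $g_l$ has degree $l$ and
\begin{align*}
dg_0=0\,,\qquad dg_1=sg_0\,,\qquad dg_2=tg_1\,,\qquad dg_3=sg_2+t^2g_0\,.
\end{align*}
Put $\CY_U=\CY$ and $\CY_\circ=\alpha\,(\CY/t\CY)$, where $\alpha$ is a symbol of degree one and $d(\alpha y)=-\alpha\,dy$. This is a system, with $a(y)=\alpha y$, $b(\alpha y)=sy$ and $\sigma=s+t$.

Its complex \eqref{model} is exact. To see this, filter by the generators $g_l$, which reduces us to $\CY=\CO$ with $d=0$. Now cancel the isomorphism $-\theta c:\CY_\circ v_\infty\to\theta\CY_\circ v_0$. What remains has the maps $-b$, $\sigma-ba$ and $a$. Up to sign, it is the exact sequence
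\begin{align*}
0\longrightarrow\CO/t\CO\xrightarrow{\ s\ }\CO\xrightarrow{\ t\ }\CO\longrightarrow\CO/t\CO\longrightarrow0\,.
\end{align*}

We also need the cohomology of the system. The odd cycles of $\CY$ form $t\CO g_1$, and they are boundaries. The even cycles form $\CO g_0\oplus s\CO g_2$, and the even boundaries are generated by $sg_0$ and $sg_2+t^2g_0$. So $H^*(\CY_U)$ has basis $g_0,tg_0,t^2g_0$, in degrees $0,2,4$. Modulo $t$, we have $dg_1=sg_0$, $dg_2=0$ and $dg_3=sg_2$. So $H^*(\CY_\circ)$ has basis $\alpha g_0,\alpha g_2$, in degrees $1,3$.

\textbf{Step 3: realization by a $\Lambda$-module.} Let $f_1,f_2,f_3$ have degree zero and transform like the basis dual to the $e_j$. Put
\begin{align*}
\CM=\bigoplus_j\,(\Lambda/\xi_j\eta_j\Lambda)\,f_j\,,\qquad \alpha=\sum\xi_jf_j\in\CM_\circ\,,\qquad \beta=\sum f_j\otimes e_j\in\CM_U\,.
\end{align*}
The formula $s(f_j)=\eta_j\alpha$ defines an equivariant $\Lambda$-linear endomorphism of $\CM$, because $\xi_j\eta_j\eta_j=0$. We have $s\alpha=\sigma\alpha$, and hence $s^2=\sigma s$. Setting $t=\sigma-s$ makes $\CM$ an $\CO$-module, in which
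\begin{align}\label{albe}
t\alpha=0\,,\qquad a\beta=\alpha\,,\qquad b\alpha=s\beta\,.
\end{align}

We determine $\CM_\circ$ and $\CM_U$. Each factor of $\mu_4^3$ acts on a monomial through an exponent between $-2$ and $2$, so a monomial is invariant only if these exponents are zero. With $\sigma_I=\prod_{l\in I}\xi_l\eta_l$, the non-zero invariant monomials are
\begin{align*}
\sigma_I\,\xi_jf_j\,,\quad \sigma_I\,f_j\otimes e_j\quad(j\notin I)\,,\qquad\quad \sigma_I\,\eta_l\xi_jf_j\otimes e_l\quad(j\neq l,\ \ j,l\notin I)\,.
\end{align*}
In each of the three families, the $S_3$-orbits are indexed by $|I|$. So $\CM_\circ$ has basis $\alpha,\sigma\alpha,\sigma^2\alpha$, and $\CM_U$ has basis $\beta,\sigma\beta,s\beta,\sigma^2\beta,\sigma s\beta$. In other words, the maps $\alpha(\CO/t\CO)\to\CM_\circ$ and $\CO\to\CM_U$, $1\mapsto\beta$, are bijective in degrees at most five.

Let $H'=\CM\otimes_\CO\CY$, with $d(m\otimes y)=(-1)^{|m|}m\otimes dy$. By \eqref{albe}, the maps $\alpha y\mapsto\alpha\otimes y$ and $y\mapsto\beta\otimes y$ form a morphism from the system of Step 2 to that of $H'$. It is bijective in degrees at most five.

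Let $H$ be the quotient of $H'$ by all elements of degree greater than four, together with a $\Gamma$-invariant complement of the cycles in degree four. This is a finite-dimensional equivariant differential graded $\Lambda$-module. It has the cohomology of $H'$ in degrees at most four, and no other cohomology. Hence $\CY_\circ\to H_\circ$ and $\CY_U\to H_U$ are quasi-isomorphisms. By Steps 1 and 2, the complex \eqref{model} of $H$ is exact, and $T$ has Euler characteristic $2\cdot(-2)+3=-1$.
\end{proof}

\subsection{Acyclic complexes over the group ring}

In this subsection, projective modules are finitely generated right modules. We call a bounded complex $C$ of projective $\bar R$-modules \emph{$V$-acyclic} if $C\otimes^{\mathbb L}_RV=0$. Note that the derived tensor product is taken over $R$.

\begin{prop}\label{free}
For every integer $\chi$, there is a $V$-acyclic complex of free $\bar R$-modules with Euler characteristic $\chi$.
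\end{prop}

The Euler classes of the $V$-acyclic complexes form a subgroup $\mathcal N$ of $K_0(\bar R)$. For a projective $R$-module $P$, let $[P]$ be the class of $P/(h-1)P$ in $K_0(\bar R)/\mathcal N$. Let $P(V)=P\otimes_RV$, which is a $\C[z]$-module. We produce relations by the construction of Shamash \cite{Shamash} and Eisenbud \cite{Eisenbud}.

\begin{lem}\label{lift}
Let $P=\bigoplus P^j$ be a graded projective $R$-module. Let $\delta$ and $u$ be endomorphisms of degrees one and two with $\delta^2=(h-1)u$. If the differential
\begin{align}\label{sham}
D(\mu+\theta\nu)=\delta\mu+u\nu-\theta\,\big((h-1)\mu+\delta\nu\big)
\end{align}
is exact on $P(V)\oplus\theta P(V)$, then $\sum(-1)^j[P^j]=0$. In particular, this holds if $u=0$ and $(P(V),\delta)$ is exact.
\end{lem}
\begin{proof}
As $h-1$ is central and not a zero divisor, $u$ commutes with $\delta$. So \eqref{sham} makes $P\oplus\theta P$ a complex of projective $R$-modules. The map $\mu+\theta\nu\mapsto\nu$ is a surjective chain map onto a shift of the complex $\bar P=P/(h-1)P$. Its kernel is $P\oplus DP$, which is exact. Thus $P\oplus\theta P$ is a projective resolution of this shift, and $\bar P$ is $V$-acyclic.
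\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
\textbf{Step 1: $[P]$ depends only on $P(V)$.} Every $z$-linear endomorphism of $V$ is a difference of two invertible ones, so $R\to\End_{\C[z]}V$ is surjective. Passing to summands of free modules, every $\C[z]$-linear map $P(V)\to P'(V)$ is induced by a map $P\to P'$. By Lemma \ref{lift}, $P(V)\cong P'(V)$ implies $[P]=[P']$.

For $m\leq N$, let $\tau\in G$ act by $-1$ on a summand $J_m$ of $V$ and by $1$ on a complementary submodule. Then $P=\frac12(1-\tau)R$ has $P(V)\cong J_m$. We write $j_m$ for its class. Every $P(V)$ is a direct sum of such modules $J_m$.

\textbf{Step 2: $j_{m+1}=j_m+j_1$ for $m<N$.} Decompose $V$ so that three of its summands form an exact sequence
\begin{align*}
0\longrightarrow J_1\xrightarrow{\ f\ }J_{m+1}\xrightarrow{\ f'\ }J_m\longrightarrow0\,.
\end{align*}
Extend $f$ and $f'$ by zero, so that all products of two of them vanish. Then $g=1+f$ and $g'=1+f'$ are commuting elements of $G$. The elements $X=\frac12(g-g^{-1})$ and $X'=\frac12(g'-g'^{-1})$ of $R$ commute and act on $V$ as $f$ and $f'$.

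Let $\{\pm1\}^3\subset G$ act on the three summands by the coordinate characters $\psi_1,\psi_2,\psi_3$, and trivially on the rest of $V$. Let $e_\psi\in R$ be the idempotent of a character $\psi$. Under conjugation, $X$ and $X'$ transform by $\psi_1\psi_2$ and $\psi_2\psi_3$. Left multiplication therefore gives a complex
\begin{align*}
e_{\psi_1}R\xrightarrow{\ (X,\,X')\ }e_{\psi_2}R\oplus e_{\psi_1\psi_2\psi_3}R\xrightarrow{\ (X',\,-X)\ }e_{\psi_3}R\,.
\end{align*}
Since $e_{\psi_1\psi_2\psi_3}V=0$, its tensor product with $V$ is the exact sequence above. Lemma \ref{lift} gives the claim. Together with Step 1, this shows
\begin{align}\label{dimP}
[P]=\big(\dim_\C P(V)\big)\,j_1\qquad\text{for every projective $R$-module } P\,.
\end{align}

\textbf{Step 3: $j_1=0$.} Let $\iota\in G$ act by $i$ on $V_1$ and by $1$ on $\mathrm{Sym}^{N-1}V_1$. Put $\epsilon=\frac12(1-\iota^2)\in R$, so that $\epsilon V=V_1$. We make $\epsilon R$ a $\Bbbk$-vector space by letting $i$ act as left multiplication by $\iota$. Elements of $G$ that commute with $\iota$ then act $\Bbbk$-linearly on $\epsilon R$ from the left. This applies to $\Gamma$, to $h$, and to
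\begin{align*}
g_{j,v}=\exp(\bar v\,x_j+v\,y_j)\,,\qquad v\in\mu_4\,.
\end{align*}
Conjugation by $\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)\in\Gamma$ sends $g_{j,v}$ to $g_{j,\lambda_jv}$. Elements $g_{j,v}$ with different $j$ commute, while $g_{j,v}\,g_{j,w}=h^{\mathrm{Im}(\bar vw)}g_{j,w}\,g_{j,v}$. Define operators on $\epsilon R$ by
\begin{align*}
X_j=\frac14\sum_vv\,g_{j,v}\,,\qquad Y_j=\frac14\sum_v\bar v\,g_{j,v}\,,\qquad u_j=-\frac i8\sum_vg_{j,iv}\,g_{j,v}\,.
\end{align*}
The commutation relation gives $[X_j,Y_j]=(h-1)u_j$. Under $\Gamma$, the operators $X_j$ and $Y_j$ transform like $x_j$ and $y_j$.

On $V_1$ we have $g_{j,v}=1+\bar vx_j+vy_j+\frac12c$. So $X_j$ and $Y_j$ act on $V_1$ as $x_j$ and $y_j$, and every $u_j$ acts as the same invertible operator
\begin{align*}
u_0=-\tfrac i2\big(1+(1-i)c\big)\,,\qquad\text{with}\quad(h-1)u_0=c\,.
\end{align*}

Take $H$ from Proposition \ref{H}, and set
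\begin{align*}
P=(H\otimes_\Bbbk\epsilon R)^\Gamma\,,\qquad \delta=d+\sum(\xi_jX_j+\eta_jY_j)\,,\qquad u=\sum\xi_j\eta_ju_j\,.
\end{align*}
The module $P$ is a direct summand of a finite sum of copies of $\epsilon R$, so it is projective. Moreover, $\delta^2=(h-1)u$ and $P(V)=T$. On $T\oplus\theta T$, the isomorphism $\mu+\theta\nu\mapsto\mu+\theta u_0\nu$ carries \eqref{sham} to the exact differential \eqref{model}. By Lemma \ref{lift} and \eqref{dimP}, we get $0=\sum(-1)^j[P^j]=-j_1$.

\textbf{Step 4: passing to free modules.} By \eqref{dimP}, we now have $[R]=0$. So some $V$-acyclic complex has as its Euler class $\chi$ times the class of $\bar R$. Adding contractible complexes of the form $P'\xrightarrow{=}P'$, we make all of its terms free except the last. The last term is then stably free, and one more such addition makes it free. The augmentation $\bar R\to\Q$ shows that the resulting complex has Euler characteristic $\chi$.
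\end{proof}

\subsection{Construction of the symplectic manifold}

The cell attachments below follow the method of Wall \cite{Wall}. We use the rational Hurewicz theorem \cite{KK}: for a $(q-1)$-connected space with $q\geq2$, the map $\pi_j\otimes\Q\to H_j(\,\cdot\,,\Q)$ is bijective for $0<j\leq2q-2$.

\begin{proof}[Proof of Theorem \ref{thmD}]
Take a complex from Proposition \ref{free}. After an even shift, we may write it as $C=(C_\ell\to\cdots\to C_0)$.

\textbf{Step 1: attaching cells.} Let $B$ be a CW complex of type $K(\pi,1)$, and fix an even integer $q\geq\ell+4$. We construct $B\subset B_0\subset\cdots\subset B_\ell$ so that the rational cellular chain complex of the pair of universal covers $(\tilde B_j,\tilde B)$ is $C_j\to\cdots\to C_0$, shifted by $q$.

Let $B_0$ be the wedge of $B$ with $\rk C_0$ spheres of dimension $q$. Given $B_j$ with $j<\ell$, the space $\tilde B_j$ is $(q-1)$-connected, and $H_{q+j}(\tilde B_j,\Q)$ is the module of cycles in $C_j$. After multiplying the basis elements of $C_{j+1}$ by a non-zero integer, their boundaries are represented by spheres. Attaching cells along these spheres gives $B_{j+1}$.

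The central extension $\langle h\rangle\to G\to\pi$ defines a principal circle bundle $\mathcal X\to B$ with $\pi_1(\mathcal X)=G$, whose fiber represents $h$. Since $B$ is aspherical, $B_\ell$ retracts onto $B$. So $\mathcal X$ extends to a circle bundle $\mathcal X_\ell\to B_\ell$ with the same fundamental group. Its universal cover is an $\R$-bundle over $\tilde B_\ell$, and the projection is $G$-equivariant. Hence
\begin{align}\label{rel}
H_*(\mathcal X_\ell,\mathcal X;V)\cong H_{*-q}\big(C\otimes_R^{\mathbb L}V\big)=0\,.
\end{align}

\textbf{Step 2: a finite complex.} Choose a finite connected subcomplex $Z_0\subset B$ whose union with the new cells is a subcomplex $Z_1\subset B_\ell$. Put
\begin{align*}
Z=(Z_0\times S^1)\cup(Z_1\times\{1\})\ \subset\ B_\ell\times S^1\,.
\end{align*}
Then $\chi(Z)=\chi$. Let $X\to Z$ be the restriction of $\mathcal X_\ell\times S^1$. Equip $X$ with the local system $V\otimes L$, where $L$ has rank one and holonomy $2$ around the last factor. The homology of the part over $Z_0\times S^1$ vanishes by the K\"unneth formula. The relative homology vanishes by excision and \eqref{rel}. So the dual local system $\mathcal V$ satisfies $H^*(X,\mathcal V)=0$. Its holonomy around the fibers is $e^\Phi$, where $\Phi$ is a parallel nilpotent endomorphism with the Jordan form of $z$.

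\textbf{Step 3: the symplectic form.} Replace $Z$ by a homotopy equivalent smooth manifold $W$, such as an open regular neighborhood in a Euclidean space. Choose a connection form on the circle bundle over $W$, with integral one over the fibers and with curvature $\zeta$. Let $\lambda$ be the canonical one-form of $M=T^*W$. Then
\begin{align*}
\om=d\lambda+\zeta
\end{align*}
is symplectic. Pull the circle bundle and $\mathcal V$ back to $M$, keeping the names $X$ and $\mathcal V$. Adding $\lambda$ to the connection form gives a connection form $\theta$ on $X$ with $d\theta=\om$.

Let $D$ be the flat connection of $\mathcal V$. The connection $D+\theta\Phi$ has curvature $\Phi\,\om$, and its holonomy around the fibers is $e^\Phi e^{-\Phi}=1$. It is therefore pulled back from a symplectically flat bundle $(E,d_A)$ over $M$, with $S=\{1,\ldots,N\}$.

The circle acts on $\Om^*(X,\mathcal V)$ and preserves $D=d_A-\theta\Phi$. The invariant forms make up the cone complex \eqref{cone}, and averaging shows that this is a direct summand of the exact complex $\Om^*(X,\mathcal V)$. Thus $PH^*(M,E)=0$, while $\chi(M)=\chi$.
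\end{proof}

\end{document}
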